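\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Sem}{\mathbf{Sem}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The Frattini radical of a Banach Lie algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kissin, Shulman and Turovskii showed that four preradicals of Banach Lie algebras generate the same radical. These preradicals are obtained by intersecting the closed subalgebras, ideals, maximal subalgebras and maximal ideals of finite codimension. We give a short, self-contained proof. The hard step says that a maximal closed subalgebra of finite codimension contains a closed ideal of finite codimension. We derive it from Engel's theorem and the easy half of the Poincar\'e--Birkhoff--Witt theorem, by finding ad-nilpotent elements in a formal completion. The descriptions of Frattini-semisimple algebras by chains and of Frattini-free algebras by subdirect products follow in a few lines.
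\end{abstract}
\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the theorem of Kissin, Shulman and Turovskii \cite[Theorem 7.8]{KST} that defines the Frattini radical of a Banach Lie algebra, including the difficult earlier result on which that theorem rests.

In a finite-dimensional complex Lie algebra the maximal subalgebras intersect in the Frattini ideal, and the maximal ideals in the Jacobson ideal (see \cite{M}). The theory in \cite{KST} extends these notions to \emph{Banach Lie algebras}, that is, to complex Banach spaces with a bounded Lie bracket. Call a subspace \emph{cofinite} if it is closed and has finite codimension. For a Banach Lie algebra $\cL$, let $\fS_{\cL}$ be the family of its proper cofinite subalgebras and $\fJ_{\cL}$ the family of its proper cofinite ideals. Let $\fS^{\max}_{\cL}$ and $\fJ^{\max}_{\cL}$ consist of their maximal members. For $\Gamma=\fS,\fJ,\fS^{\max},\fJ^{\max}$ put
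\[
P_\Gamma(\cL)=\bigcap_{B\in\Gamma_{\cL}}B,
\]
the empty intersection being $\cL$. Each of these four maps $P$ can be iterated:
\[
P^0(\cL)=\cL,\qquad P^{\alpha+1}(\cL)=P(P^\alpha(\cL)),\qquad
P^\alpha(\cL)=\bigcap_{\gamma<\alpha}P^\gamma(\cL)\ \text{ for limit }\alpha .
\]
Write $r_P(\cL)$ for the first ordinal at which this series stabilizes, and $P^\circ(\cL)$ for its final term. The theorem says that
\[
P_{\fS}(\cL)\subseteq P_{\fJ}(\cL)\subseteq P_{\fS^{\max}}(\cL)\subseteq P_{\fJ^{\max}}(\cL),
\]
that the ordinals $r_P(\cL)$ are ordered in the same way, and that
\[
P^\circ_{\fS}=P^\circ_{\fJ}=P^\circ_{\fS^{\max}}=P^\circ_{\fJ^{\max}}
\]
is a radical, the \emph{Frattini radical} $\cF$.

The proof in \cite{KST} has two ingredients. One is a general theory of preradicals and of procedures that turn them into radicals. The other contains the real difficulty and is only quoted there, as the outcome of the two papers \cite{KST1,KST2}:
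\begin{equation}\label{key}
\text{each maximal cofinite subalgebra of $\cL$ contains a cofinite ideal of $\cL$.}
\end{equation}
The purely algebraic version of \eqref{key} is false, since the simple Lie algebra $\CC[z]\,d/dz$ has a subalgebra of codimension one. A geometric counterpart of \eqref{key} is older. Omori and de la Harpe \cite{OH} (see also \cite{O}) showed that a Banach--Lie group acting effectively and primitively on a finite-dimensional manifold is finite-dimensional. They combine the boundedness of the operators $\ad x$ with Cartan's classification of the primitive infinite Lie algebras.\footnote{We cite \cite{KST1,KST2} through the account in \cite{KST}, and \cite{OH,O} from memory.}

In Section \ref{s2} we prove \eqref{key} in three steps. We complete $\cL$ along the standard filtration of the maximal subalgebra $M$. Unless $M$ is an ideal, Engel's theorem and the norm then give one ad-nilpotent element outside the completion of $M$. By maximality, such elements span the algebra modulo $M$. Finally, ordered monomials in them have bounded length, so a deep term of the filtration generates an ideal inside $M$. No classification, structure theory of semisimple or graded Lie algebras, or invariant subspace theorem is needed.

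The separate tools are known. The filtration and its completion come from the theory of transitive Lie algebras (see \cite{GS,W}). The first step adapts the classical proof that root vectors are ad-nilpotent. The other two adapt the exponentiation argument of Kac \cite[\S1.2]{K} and the use of ordered monomials familiar from the Fernando--Kac theorem on locally finite elements (see also \cite{F}). Our contribution is the observation that, in the completion, they suffice for \eqref{key}.

Section \ref{s3} checks the basic properties of the four maps. In Section \ref{s4} we construct $\cF(\cL)$ directly, as the largest closed subalgebra having no proper cofinite subalgebra. This replaces the general radical theory and gives the main result, Theorem \ref{main}. In Section \ref{s5} we deduce the descriptions of Frattini-semisimple and Frattini-free algebras. We also show by an example that the assertions of \cite[Theorems 2.5(ii) and 8.25]{KST} on characteristic ideals and the strong Frattini preradical fail as stated. The main theorem does not depend on them.

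\section{Lie ideals of finite codimension}\label{s2}

We use the following facts without comment. The preimage of a cofinite subspace under a bounded linear map is cofinite. A subspace that contains a cofinite subspace is cofinite. Hence a member of $\fS^{\max}_{\cL}$ is maximal among all proper subalgebras, closed or not, and each member of $\fS_{\cL}$ lies in one. The same holds for ideals.

We also need two textbook results (see \cite[\S\S3.3 and 17.3]{H}).

\smallskip\noindent
\emph{Engel's theorem.} A Lie algebra of nilpotent operators on a non-zero finite-dimensional space annihilates some non-zero vector.

\smallskip\noindent
\emph{The spanning half of the Poincar\'e--Birkhoff--Witt theorem.} If $\mathfrak m$ is a subalgebra of a Lie algebra $\mathfrak g=\CC a_1+\dots+\CC a_n+\mathfrak m$, then their universal enveloping algebras satisfy
\begin{equation}\label{pbw}
U(\mathfrak g)=\sum_{r_1,\dots,r_n\geq0}a_1^{r_1}\cdots a_n^{r_n}\,U(\mathfrak m).
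\end{equation}

\subsection{The filtration and its completion}
Fix $M\in\fS^{\max}_{\cL}$ and put
\[
M_0=M,\qquad M_{k+1}=\{x\in M_k:\ [\cL,x]\subseteq M_k\}.
\]

\begin{lemma}\label{filt}
Each $M_k$ is cofinite, and $[M,M_k]\subseteq M_k$.
\end{lemma}

\begin{proof}
This holds for $k=0$. Assume it for $k$. Then $M_{k+1}$ is closed, and it is the kernel of the linear map $M_k\to\operatorname{Hom}(\cL/M,\cL/M_k)$ given by the bracket. So it is cofinite. For $m\in M$, $x\in M_{k+1}$ and $y\in\cL$ we have $[m,x]\in M_k$ and
\[
[y,[m,x]]=[[y,m],x]+[m,[y,x]]\in M_k .
\]
Thus $[m,x]\in M_{k+1}$.
\end{proof}

The spaces $E_k=\cL/M_k$ are finite-dimensional, and the bracket of $\cL$ induces bilinear maps $[\cdot,\cdot]\colon E_{k+1}\times E_{k+1}\to E_k$. Let $\hL$ be the space of all sequences $x=(x_k)_{k\geq0}$ such that $x_k\in E_k$ and $x_{k+1}$ projects to $x_k$. Define
\[
[x,y]_k=[x_{k+1},y_{k+1}].
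\]
This makes $\hL$ a Lie algebra: the $k$th coordinate of the Jacobi identity involves only the coordinates of index $k+2$, and these are represented by elements of $\cL$. We put no norm on $\hL$.

Let $\iota\colon\cL\to\hL$ be the natural homomorphism. Put $\hM_k=\{x\in\hL: x_k=0\}$ and $\hM=\hM_0$. Then $\iota^{-1}(\hM_k)=M_k$ and $\hL/\hM_k=E_k$. Taking representatives in $\cL$, we get
\begin{equation}\label{rules}
[\hL,\hM_{k+1}]\subseteq\hM_k,\qquad [\hM,\hM_k]\subseteq\hM_k .
\end{equation}
So, for $x\in\hM$, the derivation $\ad x$ induces operators $D_k$ on the spaces $E_k$. They are intertwined by the projections $E_{k+1}\to E_k$, and
\begin{equation}\label{leib}
D_k[u,v]=[D_{k+1}u,v]+[u,D_{k+1}v]\qquad\text{for }u,v\in E_{k+1}.
\end{equation}
Iterating \eqref{leib} has the two usual consequences. First, the operators $e^{tD_k}$ together define an automorphism $\exp(t\ad x)$ of $\hL$ for each $t\in\CC$. Second, the generalized eigenspaces $E_k(\lambda)$ of $D_k$ satisfy
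\begin{equation}\label{weights}
[E_{k+1}(\lambda),E_{k+1}(\mu)]\subseteq E_k(\lambda+\mu).
\end{equation}

\subsection{Ad-nilpotent elements}
An element $a\in\hL$ is \emph{ad-nilpotent} if $(\ad a)^N=0$ on $\hL$ for some $N$. Let $S$ be the linear span of all such elements.

\begin{lemma}\label{one}
If $M$ is not an ideal of $\cL$, then $S\not\subseteq\hM$.
\end{lemma}

\begin{proof}
Suppose that all elements of $M$ act nilpotently on $E_0=\cL/M$. Engel's theorem gives $y\notin M$ with $[M,y]\subseteq M$. Then $M+\CC y$ is a subalgebra, so it equals $\cL$, and $M$ is an ideal. This is excluded. Hence some $h\in M$ has a non-zero eigenvalue on $E_0$. After scaling $h$, this eigenvalue is $1$.

Let $D_k$ be the operators induced by $\ad h$, and let $c=\|\ad h\|$. Since $M_k$ is closed, $E_k$ carries the quotient norm, and $\|D_k\|\leq c$. Therefore
\begin{equation}\label{bound}
E_k(\lambda)=\{0\}\quad\text{for all $k$ and all $\lambda$ with }|\lambda|>c .
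\end{equation}
The projection $E_{k+1}\to E_k$ is surjective and intertwines $D_{k+1}$ with $D_k$, so it maps $E_{k+1}(1)$ onto $E_k(1)$. Lifting a non-zero vector $a_0\in E_0(1)$ step by step, we obtain $a\in\hL\setminus\hM$ with $a_k\in E_k(1)$ for all $k$.

Take an integer $N>2c$. By \eqref{rules}, $(\ad a)^N$ induces a map $E_{k+N}\to E_k$. By \eqref{weights}, this map sends $E_{k+N}(\lambda)$ into $E_k(\lambda+N)$, and by \eqref{bound} one of these two spaces is zero. So the induced map vanishes for every $k$, that is, $(\ad a)^N=0$.
\end{proof}

\begin{lemma}\label{span}
The subspace $\hM+S$ is a subalgebra of $\hL$.
\end{lemma}

\begin{proof}
Let $s\in S$, and let $x$ either be ad-nilpotent or belong to $\hM$. In both cases $\exp(t\ad x)$ is an automorphism of $\hL$; in the first it is given by a finite sum. Automorphisms permute the ad-nilpotent elements, so they preserve $S$. Hence the curve
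\[
t\longmapsto \exp(t\ad x)s+\hM
\]
in the finite-dimensional space $E_0=\hL/\hM$ stays in the subspace $(\hM+S)/\hM$. Its derivative at $t=0$, which is $[x,s]+\hM$, lies in the same subspace. By linearity, $[\hM+S,S]\subseteq\hM+S$. Also $[\hM,\hM]\subseteq\hM$ by \eqref{rules}.
\end{proof}

\begin{theorem}[\cite{KST2}]\label{core}
Each $M\in\fS^{\max}_{\cL}$ contains a cofinite ideal of $\cL$.
\end{theorem}

\begin{proof}
We may assume that $M$ is not an ideal. Since $\hL=\iota(\cL)+\hM$, Lemmas \ref{one} and \ref{span} show that $\iota^{-1}(\hM+S)$ is a subalgebra strictly larger than $M$. So it equals $\cL$, and $\hM+S=\hL$. Choose ad-nilpotent elements $b_1,\dots,b_n$ that span $\hL$ modulo $\hM$, and $N$ such that all $(\ad b_i)^N=0$.

Put $k=nN$. As $\hM_k$ is invariant for $\ad\hM$, it follows from \eqref{pbw} that the ideal of $\hL$ generated by $\hM_k$ is
\[
I=\sum_{0\leq r_1,\dots,r_n<N}(\ad b_1)^{r_1}\cdots(\ad b_n)^{r_n}\,\hM_k .
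\]
Each product has fewer than $k$ factors, so $I\subseteq\hM$ by \eqref{rules}. Thus $\iota^{-1}(I)$ is an ideal of $\cL$ between $M_k$ and $M$. It is cofinite because $M_k$ is.
\end{proof}

\begin{remark}
The only estimate in this proof is \eqref{bound}. Completeness of the norm was never used, so Theorem \ref{core} holds for all complex normed Lie algebras.
\end{remark}

\section{Preradicals}\label{s3}

We follow the terminology of \cite{KST}. A \emph{preradical} $R$ assigns to each Banach Lie algebra $\cL$ a closed ideal $R(\cL)$, in such a way that $f(R(\cL))\subseteq R(\cL')$ for each bounded homomorphism $f\colon\cL\to\cL'$ with dense image. It is
\begin{itemize}
\item \emph{balanced} if $R(I)\subseteq R(\cL)$ for all closed ideals $I$ of all $\cL$;
\item \emph{upper stable} if $R(\cL/R(\cL))=\{0\}$ for all $\cL$;
\item \emph{lower stable} if $R(R(\cL))=R(\cL)$ for all $\cL$.
\end{itemize}
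A preradical with all three properties is a \emph{radical}. The class of all $\cL$ with $R(\cL)=\{0\}$ is denoted by $\Sem(R)$.

A closed subspace is a \emph{characteristic ideal} if it is invariant for all bounded derivations $\delta$. Differentiating $\exp(t\delta)$ shows that a closed subspace invariant for all bounded automorphisms is a characteristic ideal. This applies to $P_\Gamma(\cL)$. The property is transitive and passes to intersections, so all $P_\Gamma^\alpha(\cL)$ are characteristic ideals of $\cL$.

The next statement combines Theorems 7.3 and 7.6 of \cite{KST}.

\begin{proposition}\label{pre}
Each of the four maps $P_\Gamma$ is an upper stable, balanced preradical.
\end{proposition}

\begin{proof}
Let $f\colon\cL\to\cL'$ be a bounded homomorphism with dense image, and let $B\in\Gamma_{\cL'}$. Then $f^{-1}(B)$ is a proper cofinite subalgebra, and it is an ideal if $B$ is. In the two maximal cases $B$ contains a cofinite ideal $J$: take $J=B$ or use Theorem \ref{core}. Then $f$ induces an isomorphism of $\cL/f^{-1}(J)$ onto $\cL'/J$, so $f^{-1}(B)$ is maximal too. Thus always $f^{-1}(B)\in\Gamma_{\cL}$, and $f(P_\Gamma(\cL))\subseteq B$. So $P_\Gamma$ is a preradical.

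The images of the members of $\Gamma_{\cL}$ in $\cL/P_\Gamma(\cL)$ belong to $\Gamma_{\cL/P_\Gamma(\cL)}$ and have zero intersection. So $P_\Gamma$ is upper stable.

Let $I$ be a closed ideal of $\cL$ and $B\in\Gamma_{\cL}$. We must show that $\Phi=P_\Gamma(I)$ lies in $B$, and we may assume that $I\not\subseteq B$. For $\Gamma=\fS$ or $\fJ$ we have $I\cap B\in\Gamma_I$, which suffices. The same holds for $\fJ^{\max}$, since then $I/(I\cap B)\cong\cL/B$. For $\fS^{\max}$ we use the classical Frattini argument. Being characteristic in $I$, $\Phi$ is an ideal of $\cL$. If $\Phi\not\subseteq B$, then $\cL=B+\Phi$, so $I=(I\cap B)+\Phi$. This is impossible, because a member of $\fS^{\max}_I$ containing $I\cap B$ also contains $\Phi$.
\end{proof}

\section{Frattini radical}\label{s4}

Call a Banach Lie algebra $K$ \emph{solid} if $\fS_K=\varnothing$. If $K$ is solid and $f\colon K\to A$ is a bounded homomorphism, then taking preimages shows that
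\begin{equation}\label{solid}
f(K)\text{ lies in every cofinite subalgebra of }A .
\end{equation}
Define $\cF(\cL)$ as the closed subalgebra generated by the images of all bounded homomorphisms from solid algebras into $\cL$.

\begin{lemma}\label{rad}
$\cF(\cL)$ is the largest solid closed subalgebra of $\cL$, and $\cF$ is a radical.
\end{lemma}

\begin{proof}
By \eqref{solid}, a cofinite subalgebra of $\cF(\cL)$ contains all the generating images. So $\cF(\cL)$ is solid, and it clearly contains every solid closed subalgebra. In particular, $\cF(\cF(\cL))=\cF(\cL)$. The definition now gives $f(\cF(\cL))\subseteq\cF(\cL')$ for every bounded homomorphism $f\colon\cL\to\cL'$. Applying this to automorphisms and to inclusions, we see that $\cF(\cL)$ is an ideal and that $\cF$ is a balanced preradical.

Let $A$ be the preimage in $\cL$ of $\cF(\cL/\cF(\cL))$. A cofinite subalgebra of $A$ contains $\cF(\cL)$ by \eqref{solid}. It therefore equals $A$, as $A/\cF(\cL)$ is solid. Hence $A$ is solid and $A=\cF(\cL)$. So $\cF$ is upper stable.
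\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 7.8]{KST}}]\label{main}
Let $\cL$ be a Banach Lie algebra.
\begin{itemize}
\item[(i)] $P_{\fS}(\cL)\subseteq P_{\fJ}(\cL)\subseteq P_{\fS^{\max}}(\cL)\subseteq P_{\fJ^{\max}}(\cL)$, and $P_{\fJ^{\max}}(\cL)\neq\cL$ whenever $\fS_{\cL}\neq\varnothing$.
\item[(ii)] The maps $P^\circ_{\fS}$, $P^\circ_{\fJ}$, $P^\circ_{\fS^{\max}}$ and $P^\circ_{\fJ^{\max}}$ are all equal to the radical $\cF$.
\item[(iii)] $r_{P_{\fS}}(\cL)\leq r_{P_{\fJ}}(\cL)\leq r_{P_{\fS^{\max}}}(\cL)\leq r_{P_{\fJ^{\max}}}(\cL)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We argue as in \cite{KST}. The first inclusion holds because $\fJ_{\cL}\subseteq\fS_{\cL}$, and the second by Theorem \ref{core}. For the third, let $J\in\fJ^{\max}_{\cL}$ and choose $M\in\fS^{\max}_{\cL}$ containing $J$. The ideal $J+P_{\fS^{\max}}(\cL)$ lies in $M$, so it is proper and equals $J$. If $\fS_{\cL}\neq\varnothing$, then $\fS^{\max}_{\cL}\neq\varnothing$. By Theorem \ref{core}, $\fJ_{\cL}\neq\varnothing$, and hence $\fJ^{\max}_{\cL}\neq\varnothing$.

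(ii) Let $P$ be one of the four maps. By \eqref{solid}, if a closed subalgebra $A$ contains $\cF(\cL)$, then so does $P(A)$. By induction, $\cF(\cL)\subseteq P^\alpha(\cL)$ for all $\alpha$. The final term $K=P^\circ(\cL)$ satisfies $K=P(K)\subseteq P_{\fJ^{\max}}(K)$, so it is solid by (i). Thus $K=\cF(\cL)$.

(iii) Let $P$ precede $Q$ in the list of the four maps. If $P^\alpha(\cL)\subseteq Q^\alpha(\cL)$, then the first algebra is a closed ideal of the second. Since $P$ is balanced,
\[
P^{\alpha+1}(\cL)\subseteq P(Q^\alpha(\cL))\subseteq Q^{\alpha+1}(\cL).
\]
By induction, $\cF(\cL)\subseteq P^\alpha(\cL)\subseteq Q^\alpha(\cL)$ for all $\alpha$. So the series of $P$ reaches $\cF(\cL)$ no later than the series of $Q$.
\end{proof}

The preradicals themselves are different. As was shown in \cite{KST}, all the inclusions
\[
\Sem(P_{\fJ^{\max}})\subseteq\Sem(P_{\fS^{\max}})\subseteq\Sem(P_{\fJ})\subseteq\Sem(P_{\fS})\subseteq\Sem(\cF)
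\]
are proper. We treat them from left to right. The examples follow \cite{KST}, with one multiplication operator in place of the special operators used there. Note that $\cF$ vanishes on solvable algebras, since a solid algebra $K$ satisfies $K=\overline{[K,K]}$ by the Hahn--Banach theorem.

\begin{example}\label{ex}
(i) In the two-dimensional algebra with $[x,y]=y$, the maximal subalgebras $\CC x$ and $\CC y$ have zero intersection, while $\CC y$ is the only maximal ideal.

(ii) In the three-dimensional Heisenberg algebra $\cL$ the ideal $\{0\}$ is cofinite. Each maximal subalgebra $M$ contains the centre $Z$, for otherwise $\cL=M+Z$ and $Z=[\cL,\cL]\subseteq M$.

(iii) Let $X=L^1[0,1]$ and $(Tf)(t)=tf(t)$. Let $p$ be a non-constant polynomial and $Y$ a cofinite subspace of $X$ invariant for $p(T)$. By the Cayley--Hamilton theorem, $Y$ contains $q(p(T))X$ for some polynomial $q\neq0$. This subspace is dense, so $Y=X$.

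Regard $X$ as a commutative Lie algebra and let $\cL=\CC T\ltimes X$. The closed hyperplanes of $X$ belong to $\fS_{\cL}$, so $P_{\fS}(\cL)=\{0\}$. For $J\in\fJ_{\cL}$, the subspace $J\cap X$ is invariant for $T$, so it equals $X$. Thus $X\subseteq P_{\fJ}(\cL)$.

(iv) Let $\cL=C[0,1]\ltimes X$, where the commutative Lie algebra $C[0,1]$ acts by multiplication. It is solvable, so $\cF(\cL)=\{0\}$. Each $B\in\fS_{\cL}$ has finite codimension, so it contains a non-constant polynomial $p\in C[0,1]$. Then $B\cap X$ is invariant for $p(T)$ and equals $X$. Thus $X\subseteq P_{\fS}(\cL)$.
\end{example}

\section{Frattini-semisimple and Frattini-free Banach Lie algebras}\label{s5}

\subsection{Chains of subalgebras}
By a \emph{finite-gap chain} in $\cL$ we mean a decreasing transfinite sequence $(L_\alpha)_{\alpha\leq\beta}$ of closed subspaces such that $L_0=\cL$, each $L_{\alpha+1}$ is cofinite in $L_\alpha$, and each limit term is the intersection of the preceding ones. These are the complete lower finite-gap chains of \cite{KST} that start at $\cL$. If a closed subspace $Y$ is not contained in $L_\beta$, then the first $\alpha$ with $Y\not\subseteq L_\alpha$ is a successor. For this $\alpha$,
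\begin{equation}\label{cut}
Y\cap L_\alpha\text{ is a proper cofinite subspace of }Y .
\end{equation}
A \emph{$2$-step subideal} of $\cL$ is an ideal of an ideal of $\cL$. An intersection of $2$-step subideals is again one.

\begin{corollary}[{\cite[Theorem 8.6]{KST}}]
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\cF(\cL)=\{0\}$.
\item[(ii)] Each non-zero closed $2$-step subideal of $\cL$ has a proper cofinite subspace that is a $2$-step subideal of $\cL$.
\item[(iii)] $\cL$ has a finite-gap chain of $2$-step subideals ending at $\{0\}$.
\item[(iv)] $\cL$ has a finite-gap chain of subalgebras ending at $\{0\}$.
\item[(v)] Each non-zero closed subalgebra of $\cL$ has a proper cofinite subalgebra.
\end{itemize}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $Y\neq\{0\}$ be a closed $2$-step subideal. By Theorem \ref{main}, $P^\circ_{\fJ}(\cL)=\{0\}$. So, for some $\gamma$, $Y$ lies in $P^\gamma_{\fJ}(\cL)$ but not in $P^{\gamma+1}_{\fJ}(\cL)$. Take a cofinite ideal $J$ of $P^\gamma_{\fJ}(\cL)$ that does not contain $Y$. Then $Y\cap J$ is as required.

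(ii) $\Rightarrow$ (iii) follows by transfinite recursion, and (iii) $\Rightarrow$ (iv) is trivial. Finally, (iv) $\Rightarrow$ (v) follows from \eqref{cut}, and (v) $\Rightarrow$ (i) from Lemma \ref{rad}.
\end{proof}

\subsection{Subdirect products}
A finite-dimensional Lie algebra is \emph{subsimple} if some maximal proper subalgebra of it contains no non-zero ideal of the algebra. Let $A_\lambda$ be Banach Lie algebras whose brackets are uniformly bounded. A \emph{subdirect embedding} of $\cL$ is a bounded injective homomorphism into their $\ell^\infty$-product whose coordinate maps $\cL\to A_\lambda$ are surjective.

\begin{corollary}[{\cite[Theorem 9.9]{KST}}]
$\cL$ is Frattini-free, that is, $P_{\fS^{\max}}(\cL)=\{0\}$, if and only if it has a subdirect embedding with subsimple factors. The same holds for $P_{\fJ^{\max}}$ with simple or one-dimensional factors, and for $P_{\fJ}$ with finite-dimensional factors.
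\end{corollary}

\begin{proof}
For $M\in\fS^{\max}_{\cL}$, let $J_M$ be the largest ideal of $\cL$ contained in $M$. It is cofinite by Theorem \ref{core}, so $\cL/J_M$ is subsimple. In the quotient norms, the brackets of these algebras are bounded by the norm of the bracket of $\cL$. If $P_{\fS^{\max}}(\cL)=\{0\}$, then $x\mapsto(x+J_M)_M$ is a subdirect embedding.

Conversely, $P_{\fS^{\max}}(A)$ is an ideal contained in all maximal subalgebras of a subsimple algebra $A$, so it is zero. By Proposition \ref{pre}, each coordinate map of a subdirect embedding with subsimple factors annihilates $P_{\fS^{\max}}(\cL)$. Hence $P_{\fS^{\max}}(\cL)=\{0\}$. In the other two cases use the quotients $\cL/J$, with $J\in\fJ^{\max}_{\cL}$ or $J\in\fJ_{\cL}$, in the same way.
\end{proof}

\subsection{The strong Frattini preradical}
The ideal $\cF_s(\cL)$ of \cite{KST} is the intersection of the last terms of all finite-gap chains of ideals of $\cL$. Theorem 8.25 there asserts that $\cF_s(\cL)/\cF(\cL)$ is commutative and that $\cF_s(\cF_s(\cL))=\cF(\cL)$. Its proof relies on Theorem 2.5(ii) there, according to which a non-commutative algebra with a proper cofinite subalgebra has a proper cofinite characteristic ideal. The following example contradicts these three statements, which is why they have no counterparts above.

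\begin{example}
Let $X$ and $T$ be as in Example \ref{ex}(iii). The convolution $(f*g)(t)=\int_0^tf(s)g(t-s)\,ds$ makes $X$ a commutative Banach algebra, and $T$ is a derivation of it. Let $K=X\oplus X$ with the Lie bracket
\[
[(f,g),(f',g')]=(0,\ f*g'-f'*g).
\]
Then $\delta=T\oplus T$ is a bounded derivation of $K$. For each polynomial $q\neq0$ the operator $q(\delta)$ has dense range, so no proper cofinite subspace of $K$ is invariant for $\delta$. Thus $K$ has no proper cofinite characteristic ideal. Yet $K$ is non-commutative, and $H\oplus X\in\fS_K$ for each closed hyperplane $H$ of $X$.

The algebra $\cL=\CC\delta\ltimes K$ is solvable, so $\cF(\cL)=\{0\}$. By \eqref{cut}, the last term of each finite-gap chain of ideals of $\cL$ contains $K$. As $K$ is an ideal of codimension one, $\cF_s(\cL)=K$, and this is not commutative.

On the ideal $\{0\}\oplus X$ of $K$ the element $(1,0)$ acts as the Volterra operator $Vg=1*g$. Since $V$ is quasinilpotent and has dense range, $q(V)$ has dense range for each polynomial $q\neq0$. So no proper cofinite subspace of $\{0\}\oplus X$ is an ideal of $K$. By \eqref{cut} again,
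\[
\cF_s(\cF_s(\cL))=\cF_s(K)\supseteq\{0\}\oplus X\neq\{0\}=\cF(\cL).
\]
\end{example}

\begin{thebibliography}{KST2}

\bibitem[F]{F} S. L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. \textbf{70} (1964), 16--47.

\bibitem[H]{H} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, New York, 1972.

\bibitem[K]{K} V. G. Kac, \emph{Constructing groups associated to infinite-dimensional Lie algebras}, in: Infinite Dimensional Groups with Applications, MSRI Publ. 4, Springer, New York, 1985, 167--216.

\bibitem[KST]{KST} E. Kissin, V. S. Shulman and Yu. V. Turovskii, \emph{Topological radicals, IV. Frattini theory for Banach Lie algebras}, arXiv:1201.1086. Statement numbers refer to this text; a later version is arXiv:1208.4594.

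\bibitem[KST1]{KST1} E. Kissin, V. S. Shulman and Yu. V. Turovskii, \emph{Banach Lie algebras with Lie subalgebras of finite codimension: their invariant subspaces and Lie ideals}, J. Funct. Anal. \textbf{256} (2009), 323--351.

\bibitem[KST2]{KST2} E. Kissin, V. S. Shulman and Yu. V. Turovskii, \emph{Banach Lie algebras with Lie subalgebras of finite codimension have Lie ideals}, J. London Math. Soc. (2) \textbf{80} (2009), 603--626.

\bibitem[M]{M} E. I. Marshall, \emph{The Frattini subalgebra of a Lie algebra}, J. London Math. Soc. \textbf{42} (1967), 416--422.

\bibitem[O]{O} H. Omori, \emph{On Banach--Lie groups acting on finite dimensional manifolds}, T\^ohoku Math. J. \textbf{30} (1978), 223--250.

\bibitem[OH]{OH} H. Omori and P. de la Harpe, \emph{About interactions between Banach--Lie groups and finite dimensional manifolds}, J. Math. Kyoto Univ. \textbf{12} (1972), 543--570.

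\bibitem[W]{W} B. Yu. Weisfeiler, \emph{Infinite-dimensional filtered Lie algebras and their connection with graded Lie algebras}, Funct. Anal. Appl. \textbf{2} (1968), 88--89.

\end{thebibliography}
\end{document}
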